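\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sc}{\mathscr{S}}
\newcommand{\Du}{\mathscr{A}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\re}{\mathfrak{Re}\,}
\newcommand{\ii}{{\rm i}}
\newcommand{\eop}{$\hfill\Box$\medskip}

\begin{document}

\title{\Large\bf The Sharp Range of Modulation Spaces for\\ Dissipative Nonlinear Pseudo-Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
Let $A$ be a dissipative pseudo-differential operator of order $\sigma$, possibly with an unbounded potential. For each such $A$ we determine, with all endpoints, the modulation spaces $M^s_{p,q}$, $1\le p,q\le\infty$, in which
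$$
\partial_tu+Au=F\big((\partial^\alpha u)_{|\alpha|\le\kappa}\big),\qquad \kappa\le\sigma,
$$
is well posed near zero for all polynomials $F$ with terms of degree $2,\dots,K$. Outside this range the problem is ill posed for every $F$ whose principal part is non-degenerate. Inside it, large data are allowed if $\kappa<\sigma$, apart from one endpoint with $q=\infty$. If $A$ is coercive on $L^2$, small solutions are global and decay exponentially, with no sign condition on $F$. This sharpens the theorems of Chen, Wang, Wang and Wong.\\

{\bf MSC 2020:} 35S10, 42B35, 42B37, 35K55.
\end{abstract}

\section{Introduction}

This paper is concerned with the initial value problem
\begin{align}\label{PDE}
\partial_tu+Au=F(u),\qquad u(0)=u_0,
\end{align}
for a complex function on $[0,T]\times\R^d$. Here $A$ is a dissipative operator of order $\sigma>0$, and $F(u)$ is a constant coefficient polynomial in $\partial^\alpha u$ and $\partial^\alpha\bar u$, $|\alpha|\le\kappa$, whose monomials have degrees between $2$ and $K$. The integer $\kappa$ satisfies $0\le\kappa\le\sigma$. We call $F$ \emph{holomorphic} if $\bar u$ does not occur.

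A positive function $\mu$ on $\R^{2d}$ is an order function if $\mu(X)\lesssim\jp{X-Y}^{N_0}\mu(Y)$ for some $N_0$. The class $S(\mu)$ consists of the smooth symbols whose derivatives of every order $\ge0$ are $O(\mu)$, and $P(x,D)f=(2\pi)^{-d}\int e^{\ii x\xi}P(x,\xi)\widehat f(\xi)d\xi$. Throughout the paper $A=A_0(x,D)+B$, where for some order function $w$ and some $0<\delta\le1$:
\begin{itemize}
\item[(D1)] $w(x,\xi)\gtrsim\jp\xi^\sigma$ and $w(0,\xi)\lesssim\jp\xi^\sigma$;
\item[(D2)] $A_0\in S(w)$, \ $\nabla_\xi A_0\in S(w^{1-\delta})$, \ and $\re A_0\ge cw-C$ with $c>0$;
\item[(D3)] $Bf=k_B*f$, where $\widehat{k_B}$ has compact support and $|k_B|\lesssim h:=\jp x^{-d-\delta}$.
\end{itemize}
These hypotheses cover both families studied by Chen, Wang, Wang and Wong \cite{CWWW}. (We take $C^\infty$ symbols where they take $C^N$ symbols with $N$ large.)
\begin{itemize}
\item[(a)] $A=a(x)+b(D)$, where $|\partial^\alpha a|\lesssim\jp x^{\sigma_1-|\alpha|}$, $|\partial^\beta b|\lesssim|\xi|^{\sigma-|\beta|}$ for $\xi\ne0$, $\re a\gtrsim|x|^{\sigma_1}$, $\re b\gtrsim|\xi|^\sigma$ and $\sigma_1>0$. Take $w=\jp x^{\sigma_1}+\jp\xi^\sigma$, $\delta=\sigma\wedge\sigma^{-1}$, and let $B$ be the low frequency part of $b(D)$. A dyadic decomposition gives $|k_B|\lesssim\sum_{j\le0}2^{j(d+\sigma)}\jp{2^jx}^{-d-\sigma-1}\lesssim\jp x^{-d-\sigma}$.
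\item[(b)] $A=A_0(x,D)$ with $A_0\in S^\sigma_{1,0}$ and $\re A_0\gtrsim|\xi|^\sigma$. Take $w=\jp\xi^\sigma$.
\end{itemize}
The anharmonic symbols $A_0=w=(1+|x|^{2k}+|\xi|^{2l})^\beta$ are also covered.

Fix an even $0\le\varphi\in C_c^\infty([-3/4,3/4]^d)$ whose translates $\varphi_n=\varphi(\cdot-n)$, $n\in\Z^d$, sum to $1$. Put $\Box_n=\varphi_n(D)$. The modulation spaces of Feichtinger \cite{Fe} are given by the norms
$$
\|f\|_{M^s_{p,q}}=\big\|\jp n^s\|\Box_nf\|_p\big\|_{\ell^q_n},
$$
so that $M^s_{2,2}=H^s$. Two indices govern \eqref{PDE}:
\begin{align}\label{indices}
s_c=\kappa+\frac d{q'}-\frac{\sigma-\kappa}{K-1},\qquad
s_*=\kappa-\frac\sigma K+d\Big(\frac1{q'}-\frac1K\Big)_+.
\end{align}
The first comes from scaling. The second comes from high frequencies which interact to produce a low one.

For $0<\kappa<\sigma$, the main theorem of \cite{CWWW} (Theorem 1.4 there) gives local solutions in case (a) when
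\begin{align}\label{old}
s>s_c\vee\Big(\kappa-\frac\sigma K+\frac d{q'}\Big),
\end{align}
with a further restriction involving $\sigma_1$ if the right side is negative. It also gives small global solutions in $H^s$, $s>\kappa+d/2$, provided that $a(0)>0$ and $\re(F(u),u)\le0$. Theorem 1.5 of \cite{CWWW} treats power nonlinearities. Theorem 1.7 treats case (b), under the extra assumption that $x$-derivatives lower the order of the symbol.

More is known for $F=u^K$ and constant coefficients. For $A=-\Delta$, Iwabuchi \cite{Iw} obtained existence results which reach negative $s$, and ill-posedness in $M^s_{2,q}$ for $s<s_*$. For $A=(-\Delta)^{\sigma/2}$, Huang, Fan and Chen \cite{HFC} proved well-posedness when $s\ge0$ and $s>s_c$, and ill-posedness in $M^s_{2,q}$ when $s<s_c$. Thus both indices in \eqref{indices} are known in the model case. Molinet and Tayachi \cite{MT} obtained sharp results for $u^2$ in $H^s(\R)$, and Chevyrev, Oh and Wang \cite{COW} found norm inflation above the scaling index for the cubic heat equation.

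For variable coefficients, Nicola \cite{Ni} treated possibly degenerate operators in $M^s_{p,1}$, $s\ge0$. Fractional harmonic and anharmonic oscillators are studied in \cite{Co,BMNTT,CCDKR,DKM}. The recent small data theorem in modulation spaces of Delgado, Kumar and Mondal \cite{DKM} concerns $|u|^{K-1}u$ with $s=0$, $q\le K'$ and $s_c<0$.

Our aim is to find the exact range for every $A$ satisfying (D1)--(D3) and every $\kappa\le\sigma$.

\begin{defn}\rm
Let $\kappa<\sigma$. We call $s$ \emph{admissible} if $s\ge s_c\vee s_*$, except that the value $s=s_*$ is excluded in the following two cases:
$$
q>K;\qquad\qquad q\ge K'\ \text{ and }\ s_*=s_c .
$$
Let $\kappa=\sigma$. We call $s$ admissible if $s>s_c$, or if $q=1$ and $s=s_c$.
\end{defn}

By a solution we mean a weakly continuous $u:[0,T]\to\Sc'$ such that $u(t)\in M^\kappa_{\infty,1}\subset C_b^\kappa$ for $t>0$, $u$ is bounded and $F(u)$ is integrable with values in some $M^r_{\infty,\infty}$, and $u(t)=u_0+\int_0^t(F(u)-Au)d\tau$. Measurability and time integrals are understood weakly in $\Sc'$.

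Fix $\theta\ge2$ with $s+\sigma\theta>\kappa+d$, and put
$$
\rho_n(t)=(1+t\jp n^\sigma)^{-\theta},\qquad u_n^*(x)=\sup_{0\le t\le T}\rho_n(t)^{-1}|\Box_nu(t,x)|.
$$
Let $Z^s_T$ be the Banach space of weakly continuous $u$ for which
$$
\|u\|_{Z^s_T}=\big\|\jp n^s\|u^*_n\|_p\big\|_{\ell^q_n}<\infty .
$$
Its elements are bounded in $M^s_{p,q}$, and are continuous in $M^s_{p,q}$ if $p,q<\infty$. It embeds into all the solution spaces $\mathscr L^\gamma(0,T;X^{s+\sigma/\gamma}_{r,p,q})$ of \cite{CWWW}; see the end of Section 2.

\begin{thm}\label{thmA}
Assume (D1)--(D3). Let $1\le p,q\le\infty$ and let $s$ be admissible.
\begin{itemize}
\item[\rm(i)] Let $\kappa<\sigma$ and $(s,q)\ne(s_c,\infty)$. For every $u_0\in M^s_{p,q}$ there is $T>0$ such that \eqref{PDE} has a unique solution in $Z^s_T$. The same $T$ works on a neighbourhood of $u_0$, on which the solution map is real analytic. If $s>s_c\vee s_*$, then $T$ depends only on $\|u_0\|_{M^s_{p,q}}$.

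\item[\rm(ii)] Let $\kappa\le\sigma$, $T<\infty$ and $m\ge s$. If $\|u_0\|_{M^s_{p,q}}$ is small enough, there is a solution with $\|u\|_{Z^s_T}\lesssim\|u_0\|_{M^s_{p,q}}$. It is unique in a small ball of $Z^s_T$ and depends real analytically on $u_0$. It belongs to $Z^m_T$ if $u_0\in M^m_{p,q}$.

\item[\rm(iii)] Let $\kappa\le\sigma$, and assume that for some $\lambda>0$
\begin{align}\label{coercive}
\re(A\phi,\phi)\ge\lambda\|\phi\|_2^2,\qquad\phi\in\Sc.
\end{align}
This always holds in case {\rm(a)}. Let $0<\lambda'<\lambda$. If $\|u_0\|_{M^s_{p,q}}$ is small enough, the solution extends to $[0,\infty)$, and $\|u(t)\|_{M^s_{p,q}}\lesssim e^{-\lambda't}\|u_0\|_{M^s_{p,q}}$.
\end{itemize}
\end{thm}

We turn to the converse. The \emph{principal part} $F_K$ of $F$ is the sum of the monomials of degree $K$ in which every factor carries exactly $\kappa$ derivatives. We call $F$ \emph{non-degenerate} if $\int F_K(\phi)dx\neq0$ for some $\phi\in\Sc$. Examples are $(\partial_1^\kappa u)^K$, $|\nabla u|^2$ and, when $\kappa=0$, every polynomial of degree exactly $K$.

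If $\kappa<\sigma$, each $u_0\in M^\kappa_{\infty,1}$ has a unique maximal solution which is locally bounded in $M^\kappa_{\infty,1}$ (see Section 5.1). We call it the \emph{regular} solution. Let $u^{(K)}[f]$ be the coefficient of $\epsilon^K$ in the regular solution with datum $\epsilon f$, $\epsilon\in\R$.

\begin{thm}\label{thmB}
Assume (D1)--(D3). Let $1\le p,q\le\infty$, let $F$ be non-degenerate, and suppose that $s$ is not admissible.
\begin{itemize}
\item[\rm(i)] Let $\kappa<\sigma$. For every $T>0$ the estimate
\begin{align}\label{iterate}
\sup_{0\le t\le T}\|u^{(K)}[f](t)\|_{M^s_{p,q}}\lesssim\|f\|^K_{M^s_{p,q}},\qquad f\in\Sc,
\end{align}
is false. In particular, the solution map is not $C^K$ at the origin of $M^s_{p,q}$.

\item[\rm(ii)] Let $\kappa<\sigma$ and let $F$ be holomorphic. For every $\varepsilon>0$ there is $u_0\in\Sc$ with $\|u_0\|_{M^s_{p,q}}<\varepsilon$ whose regular solution either blows up by time $\varepsilon$, or satisfies $\|u(t)\|_{M^s_{p,q}}>1/\varepsilon$ for some $t\le\varepsilon$.

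\item[\rm(iii)] Let $\kappa=\sigma$, let $F$ be holomorphic, and let $m>\kappa+2d+2$. For every $\varepsilon>0$ there is $u_0\in M^m_{p,q}$ with $\|u_0\|_{M^s_{p,q}}<\varepsilon$ for which \eqref{PDE} has no solution bounded in $M^m_{p,q}$ on any interval $[0,T]$.
\end{itemize}
\end{thm}

\begin{rem}\rm
\begin{itemize}
\item[(i)] The admissible range depends neither on $p$ nor on the growth of the potential. Compared with \eqref{old}, the second threshold is lowered by $d/(q'\vee K)$ and the endpoints are decided. No extra assumption on $x$-derivatives is needed in case (b). The global result needs neither $a(0)>0$ nor a sign condition on $F$.

\item[(ii)] For $u_t+\jp x^{\sigma_1}u+\Delta^2u=(\partial_1u)^2$ in $H^s$, condition \eqref{old} reads $s>d/2-1$. The exact range is $s\ge-1$ for $d=1$, $s>-1$ for $d=2$, and $s\ge d/2-2$ for $d\ge3$.

\item[(iii)] Theorem \ref{thmB}(iii) also shows that smallness cannot in general be dropped when $\kappa=\sigma$.

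\item[(iv)] We do not treat large data at $(s,q)=(s_c,\infty)$, and we make no sharpness claim for an individual degenerate $F$. For non-holomorphic $F$, ill-posedness is asserted only in the sense of Theorem \ref{thmB}(i).
\end{itemize}
\end{rem}

The idea of freezing the symbol in phase space comes from \cite{CWWW}. Here it is carried out by a parametrix, which gives pointwise bounds for the propagator. The space $Z^s_T$ then reduces the nonlinear problem to a single convolution inequality on $\Z^d$, with no loss at the endpoints. The use of a Picard iterate to test well-posedness follows Bejenaru and Tao \cite{BT}, as in \cite{HFC}.

We write $\jp x=(1+|x|^2)^{1/2}$, $a\vee b=\max(a,b)$, $a\wedge b=\min(a,b)$ and $(f,g)=\int f\bar g$. A prime on an exponent denotes its conjugate. The following standard facts, which follow from the inequalities of Bernstein, H\"older and Young, are used freely:
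$$
M^r_{1,q}\subset M^r_{p,q}\subset M^r_{\infty,q},\quad C_b^{d+1}\subset M^0_{\infty,1},\quad M^0_{\infty,1}\cdot M^0_{p,q}\subset M^0_{p,q},\quad |(f,g)|\lesssim\|f\|_{M^r_{\infty,q}}\|g\|_{M^{-r}_{1,q'}}.
$$

Sections 2 and 3 contain the linear and the multi-linear estimates. Section 4 proves the local part of Theorem \ref{thmA}, Section 5 proves Theorem \ref{thmB}, and Section 6 deals with global solutions.

\section{Linear Estimates}

We first record the standard symbolic calculus in the form that we need. The constants depend only on the seminorms of the symbols and on the constants of the order functions.

\begin{lem}\label{calculus}
Let $P_1\in S(\mu_1)$, $P_2\in S(\mu_2)$ and $P\in S(\mu)$.
\begin{itemize}
\item[\rm(i)] The symbol of $P_1(x,D)P_2(x,D)$ lies in $S(\mu_1\mu_2)$. If $\nabla_\xi P_1\in S(\mu_3)$, then it lies in $P_1P_2+S(\mu_3\mu_2)$, and the symbol of $P_1(x,D)^*$ lies in $\overline{P_1}+S(\mu_3)$.
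\item[\rm(ii)] For every $J$,
$$
|\Box_nP(x,D)f(x)|\lesssim\mu(x,n)\sum_l\jp{n-l}^{-J}\big(\jp\cdot^{-J}*|\Box_lf|\big)(x).
$$
\end{itemize}
\end{lem}
{\bf Proof.} The two symbols in (i) are $(2\pi)^{-d}$ times the oscillatory integrals
$$
\iint e^{-\ii y\eta}P_1(x,\xi+\eta)P_2(x+y,\xi)\,dyd\eta,\qquad\iint e^{-\ii y\eta}\overline{P_1}(x+y,\xi+\eta)\,dyd\eta .
$$
Integration by parts gains arbitrary powers of $\jp y^{-1}\jp\eta^{-1}$, and these absorb the shifts in the order functions. This proves the first assertion. For the other two, apply Taylor's formula of first order in $\eta$, and convert the factor $\eta$ in the remainder into a $y$-derivative. The remainders are integrals of the same type with $\nabla_\xi P_1$ in place of $P_1$.

For (ii), let $\widetilde\Box_l=\sum_{|l'-l|_\infty\le1}\Box_{l'}$, so that $\widetilde\Box_l\Box_l=\Box_l$. By (i), the symbol of $\Box_nP(x,D)\widetilde\Box_l$ is bounded in $S(\mu\jp{\xi-n}^{-J_1}\jp{\xi-l}^{-J_1})$ for every $J_1$. Integrating by parts in $\xi$, we see that its kernel is $O(\mu(x,n)\jp{n-l}^{-J}\jp{x-y}^{-J})$. \eop

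\begin{prop}\label{linear} {\rm(The propagator)}
There is a semigroup $U(t)$ with the following properties. For $f\in M^r_{\infty,\infty}$ and $g\in L^1(0,T;M^r_{\infty,\infty})$, the problem $\partial_tu+Au=g$, $u(0)=f$ has exactly one weakly continuous solution bounded in $M^r_{\infty,\infty}$, namely
$$
u=U(t)f+\Du g,\qquad\Du g(t):=\int_0^tU(t-\tau)g(\tau)d\tau .
$$
For all $\theta,J,T_0<\infty$ and $0\le t\le T_0$,
\begin{align}\label{kernel}
|\Box_nU(t)f|\lesssim\rho_n(t)\sum_l\jp{n-l}^{-J}\,h*|\Box_lf| .
\end{align}
\end{prop}
{\bf Proof.} We use Levi's parametrix method. For an operator $Q$ and $J>d$, let $[Q]_{J,t}$ be the best constant in \eqref{kernel} with $Q$ in place of $U(t)$. We have $h*h\lesssim h$, the analogous inequality for $\jp\cdot^{-J}$ on $\Z^d$, and
\begin{align}\label{swap}
\rho_l(t)\lesssim\jp{n-l}^{\sigma\theta}\rho_n(t).
\end{align}
Hence
\begin{align}\label{algebra}
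[Q_1Q_2]_{J,t}\lesssim[Q_1]_{J,t}[Q_2]_{J,0},\qquad[Q_1Q_2]_{J,t}\lesssim[Q_1]_{J+\sigma\theta,0}[Q_2]_{J,t}.
\end{align}
By (D3), $[B]_{J,0}<\infty$ for every $J$.

Let $E(t)$ be the operator with symbol $e^{-tA_0}$. The functions $1+tw$ are order functions uniformly in $t$. By (D2), for every $k$ and uniformly in $0<t\le T_0$,
$$
e^{-tA_0}\in S\big((1+tw)^{-k}\big),\qquad\nabla_\xi e^{-tA_0}\in S\big(tw^{1-\delta}(1+tw)^{-k}\big).
$$
By Lemma \ref{calculus}(i), the symbols of $E'+A_0(x,D)E$ and of $E'+EA_0(x,D)$ are bounded in
$$
S\big(w^{1-\delta}(1+tw)^{-\theta-1}\big)\subset S\big(t^{\delta-1}(1+tw)^{-\theta}\big).
$$
Put $R=E'+AE$ and $\widetilde R=E'+EA$. Lemma \ref{calculus}(ii), (D1) and \eqref{algebra} give, for every $J$,
$$
[E(t)]_{J,t}\lesssim1,\qquad[R(t)]_{J,t}+[\widetilde R(t)]_{J,t}\lesssim t^{\delta-1}.
$$

Let $\star$ denote convolution in time over $[0,t]$, and set $U=\sum_{k\ge0}(-1)^kE\star R^{\star k}$. The $k$-th term is an integral of $E(t_0)R(t_1)\cdots R(t_k)$ over $t_0+\dots+t_k=t$. The largest $t_i$ satisfies $\rho_n(t_i)\le(k+1)^\theta\rho_n(t)$. We keep the weight on this factor only and apply \eqref{algebra}, which yields
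$$
[E\star R^{\star k}(t)]_{J,t}\le C^{k+1}(k+1)^\theta t^{k\delta}/\Gamma(k\delta+1).
$$
So the series converges and \eqref{kernel} holds.

For $\phi\in\Sc$, the function $E(t)^*\phi$ is $C^1$ on $[0,T]$ with values in $\Sc$. Hence $(\partial_t+A)(E\star g)=g+R\star g$ weakly. The series telescopes, and $U(t)f+\Du g$ is a solution.

Finally, let $u$ be a solution with $f=0$ and $g=0$. Differentiating $(u(\tau),E(t-\tau)^*\phi)$ in $\tau$ gives $u=-\widetilde R\star u$. Therefore
$$
\|u(t)\|_{M^r_{\infty,\infty}}\lesssim\int_0^t(t-\tau)^{\delta-1}\|u(\tau)\|_{M^r_{\infty,\infty}}d\tau,
$$
and $u=0$. The semigroup law follows from uniqueness. \eop

From \eqref{kernel} we obtain, on bounded time intervals,
\begin{align}\label{smoothing}
\|U(t)f\|_{Z^r_T}\lesssim\|f\|_{M^r_{p,q}},\qquad\|U(t)f\|_{M^{r+a}_{p,q}}\lesssim t^{-a/\sigma}\|f\|_{M^r_{p,q}}\qquad(r\in\R,\ a\ge0).
\end{align}

We close the section with some properties of $Z^s_T$. The space is invariant under complex conjugation. Since $\Box_n=\widetilde\Box_n\Box_n$,
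\begin{align}\label{maximal}
|\partial^\alpha\Box_nu(t)|\lesssim\jp n^{|\alpha|}\rho_n(t)\,h*u^*_n,\qquad\|h*u_n^*\|_{L^p\cap L^\infty}\lesssim\|u^*_n\|_p .
\end{align}
By the choice of $\theta$, it follows that $u(t)\in M^\kappa_{\infty,1}$ for $t>0$. The values of $h*u_n^*$ on a unit cube are comparable to each other, so
$$
\big\|\,\|\varphi_k(x)\Box_nu\|_{L^\gamma(0,T;L^r)}\big\|_{\ell^p_k}\lesssim\jp n^{-\sigma/\gamma}\|u_n^*\|_p,\qquad1\le\gamma,r\le\infty.
$$
This is the embedding into the spaces of \cite{CWWW}. If $p,q<\infty$, continuity in $M^s_{p,q}$ follows by dominated convergence, because $\Box_nu(t,x)$ is continuous in $t$.

\section{Multi-linear Estimates}

Given $n_1,\dots,n_k\in\Z^d$, we denote by $n_{\max}$ one of them with the largest length.

\begin{lem}\label{discrete} {\rm(Convolution inequality)}
Let $s$ be admissible and $2\le k\le K$. For non-negative sequences $a_i$ on $\Z^d$,
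\begin{align}\label{conv}
\bigg\|\jp n^s\sum_{n_1+\dots+n_k=n}\jp{n_{\max}}^{-\sigma}\prod_{i=1}^k\jp{n_i}^{\kappa-s}a_i(n_i)\bigg\|_{\ell^q_n}\lesssim\prod_{i=1}^k\|a_i\|_{q}.
\end{align}
\end{lem}
{\bf Proof.} By inserting unit masses at the origin, we may assume that $k=K$. By normalizing the $a_i$ and replacing each by their sum, we may assume that $a_i=a$ with $\|a\|_q\le1$. Put $b=\jp n^{\kappa-s}a$.

If $\kappa=\sigma$, admissibility gives $\|b\|_1\lesssim1$ and $s>0$. Then $\jp n^s\lesssim\jp{n_{\max}}^s$, and \eqref{conv} follows from $\ell^q*\ell^1\subset\ell^q$.

Let $\kappa<\sigma$. Since $\jp n\lesssim\prod\jp{n_i}$, the inequality for one value of $s$ implies it for all larger values. We may therefore assume that $s<\kappa+d/q'$.

For dyadic $N\ge1$, let $\chi_N$ be the indicator of $\{N\le\jp n<2N\}$. Put $\alpha_N=\|\chi_Na\|_q$, $b_N=\chi_Nb$, $b_{\le N}=\sum_{N_1\le N}b_{N_1}$, and
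$$
G_N=N^{-\sigma}\,b_N*b_{\le N}^{*(K-1)}.
$$
We have to bound $\|\jp n^s\sum_NG_N\|_q$. Note that $\chi_LG_N=0$ unless $L\lesssim N$. By Young's inequality in the dyadic index, it would suffice to find $\epsilon>0$ with
\begin{align}\label{schur}
L^s\|\chi_LG_N\|_q\lesssim(L/N)^\epsilon\alpha_N.
\end{align}

{\it Case 1: $s>0$.} We have $\|b_{\le N}\|_1\lesssim N^{\kappa-s+d/q'}$. Thus
$$
\|G_N\|_q\lesssim N^{-s+(K-1)(s_c-s)}\alpha_N\le N^{-s}\alpha_N,
$$
and \eqref{schur} holds.

In the remaining cases $s\le0$. Define
$$
\bar q=q\wedge K',\qquad\frac1{r'}=\frac K{\bar q'},\qquad\nu=\kappa-s+d\Big(\frac1{\bar q}-\frac1q\Big)=s_*-s+\frac\sigma K .
$$
Then $q\le r\le\infty$, and the convolution of $K$ elements of $\ell^{\bar q}$ lies in $\ell^r$. Since $\kappa-s\ge0$, H\"older's inequality gives $\|b_N\|_{\bar q}\lesssim N^\nu\alpha_N$ and $\|b_{\le N}\|_{\bar q}\lesssim N^\nu$. From \eqref{indices} we also have
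\begin{align}\label{identity}
s+d\Big(\frac1q-\frac1r\Big)=K(s-s_*)+(K-1)(s_c-s).
\end{align}

{\it Case 2: $s_*<s\le0$.} By \eqref{identity} and $s\ge s_c$,
$$
L^s\|\chi_LG_N\|_q\lesssim L^{s+d(1/q-1/r)}\|G_N\|_r\lesssim L^{K(s-s_*)}N^{K(s_*-s)}\alpha_N .
$$
This is \eqref{schur}.

{\it Case 3: $s=s_*\le0$.} Here we sum the $G_N$ directly. Admissibility gives $q\le K$, and $\nu=\sigma/K>0$. Hence the numbers
$$
\beta_N=N^{-\sigma/K}\|b_{\le N}\|_{\bar q}\lesssim\sum_{N_1\le N}(N_1/N)^\nu\alpha_{N_1}
$$
satisfy $\sum_N\beta_N^K\lesssim1$. It remains to prove
\begin{align}\label{endpoint}
\|\jp n^sf^{*K}\|_q\lesssim\|f\|^K_{\bar q},
\end{align}
since this yields $\|\jp n^sG_N\|_q\lesssim\beta_N^K$.

If $s>s_c$, the quantity \eqref{identity} is negative, and \eqref{endpoint} follows from the inequalities of H\"older and Young. If $s=s_c$, admissibility forces $q<K'$. Then $\bar q=q$, and \eqref{identity} gives $s=-d(K-1)/q'$. For $q=1$, \eqref{endpoint} is Young's inequality.

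For $1<q<K'$, define $\varrho$ by $1/\varrho'=(K-1)/q'$. Then $q<\varrho'$, $\jp n^s\in\ell^{\varrho',\infty}$, and $g=f^{*(K-1)}$ satisfies $\|g\|_\varrho\le\|f\|_q^{K-1}$. By Young's inequality and the weak H\"older inequality, the linear map $f_1\mapsto\jp n^s(g*f_1)$ is of weak type $(q_1,q_1)$ for every $1<q_1<\varrho'$, with norm $O(\|g\|_\varrho)$. The Marcinkiewicz theorem now gives \eqref{endpoint}. \eop

\begin{prop}\label{multi}
Let $s$ be admissible, $m\ge s$ and $T\le T_0$. Let $G=\prod_{i=1}^k\partial^{\alpha_i}u_i$, where $2\le k\le K$, $|\alpha_i|\le\kappa$ and $u_i\in Z^s_T$. Then $G\in L^1(0,T;M^{s-d-1}_{\infty,1})$ and
\begin{align}\label{tame}
\|\Du G\|_{Z^m_T}\lesssim\sum_i\|u_i\|_{Z^m_T}\prod_{j\ne i}\|u_j\|_{Z^s_T}.
\end{align}
For $\kappa<\sigma$ and $m=s$, the constant in \eqref{tame} is
\begin{itemize}
\item[\rm(i)] $O(T^\epsilon)$ for some $\epsilon>0$, if $s>s_c\vee s_*$;
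\item[\rm(ii)] at most $C_RT^{1-\kappa/\sigma}$, if all but one of the $\widehat{u_i}$ are supported in $|\xi|\le R$.
\end{itemize}
\end{prop}
{\bf Proof.} We first show that for $\jp l\lesssim\jp n$ and $t\le T$,
\begin{align}\label{time}
\int_0^t\rho_l(t-\tau)\rho_n(\tau)d\tau\lesssim\big(T\wedge\jp n^{-\sigma}\big)\rho_l(t).
\end{align}
The bound with $T$ follows from $\rho_l(t-\tau)\rho_l(\tau)\le\rho_l(t)$. For the other bound, the integral over $[0,t/2]$ is at most $\rho_l(t/2)\|\rho_n\|_{L^1}\lesssim\rho_l(t)\jp n^{-\sigma}$. With $X=t\jp l^\sigma\lesssim Y=t\jp n^\sigma$, the integral over $[t/2,t]$ is
$$
\lesssim t(1+X)^{-1}(1+Y)^{-\theta}\le\jp n^{-\sigma}(1+X)^{-1}(1+Y)^{1-\theta}\lesssim\jp n^{-\sigma}(1+X)^{-\theta}.
$$
This proves \eqref{time}.

Now decompose each $u_i(\tau)$, $\tau>0$, by the operators $\Box_{n_i}$. By \eqref{maximal},
$$
|\Box_lG(\tau)|\lesssim\sum_{|l-n_1-\dots-n_k|\lesssim1}\rho_{n_{\max}}(\tau)H_{n_1,\dots,n_k},\qquad H_{n_1,\dots,n_k}=h*\prod_i\jp{n_i}^\kappa(h*u^*_{i,n_i}),
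$$
and $\|H_{n_1,\dots,n_k}\|_{L^p\cap L^\infty}\lesssim\prod_i\jp{n_i}^\kappa\|u^*_{i,n_i}\|_p$. Integrating in $\tau$ and using Lemma \ref{discrete}, we get $\int_0^T\|\Box_lG\|_\infty d\tau=O(\jp l^{-s})$. This proves the integrability of $G$.

In the last sum $\jp l\lesssim\jp{n_{\max}}$. Hence \eqref{kernel}, \eqref{swap} and \eqref{time} give
$$
(\Du G)^*_n\lesssim\sum_l\jp{n-l}^{2\sigma\theta-J}\sum_{|l-n_1-\dots-n_k|\lesssim1}\big(T\wedge\jp{n_{\max}}^{-\sigma}\big)\,h*H_{n_1,\dots,n_k}.
$$
Taking $J$ large, we arrive at
$$
\|\Du G\|_{Z^m_T}\lesssim\bigg\|\jp n^m\sum_{n_1+\dots+n_k=n}\big(T\wedge\jp{n_{\max}}^{-\sigma}\big)\prod_i\jp{n_i}^\kappa\|u^*_{i,n_i}\|_p\bigg\|_{\ell^q_n}.
$$
Since $\jp n^{m-s}\lesssim\sum_i\jp{n_i}^{m-s}$, Lemma \ref{discrete} implies \eqref{tame}.

For (i), use $T\wedge\jp{n_{\max}}^{-\sigma}\le T^\epsilon\jp{n_{\max}}^{-\sigma(1-\epsilon)}$. If $\epsilon$ is small, $s$ remains admissible for the order $\sigma(1-\epsilon)$, so Lemma \ref{discrete} applies. For (ii), use the same inequality with $\epsilon=1-\kappa/\sigma$. All but one of the $n_i$ then range over a finite set, and the bound is immediate. \eop

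\section{Local Well-Posedness}

{\bf Proof of (i) and (ii) of Theorem \ref{thmA}.} By Propositions \ref{linear} and \ref{multi}, an element of $Z^s_T$ is a solution if and only if it is a fixed point of
$$
\Phi(u)=U(t)u_0+\Du F(u).
$$
Moreover, $\Phi$ is a continuous real polynomial in $(u_0,u)\in M^s_{p,q}\times Z^s_T$. Whenever $\Phi$ is a uniform contraction, the implicit function theorem therefore gives analytic dependence on $u_0$.

(ii) Since $F$ has no constant or linear terms, \eqref{smoothing} and \eqref{tame} show that $\Phi$ is a contraction on a small ball of $Z^s_T$ when $u_0$ is small. If the ball is small enough, \eqref{tame} also gives $\|\Phi(u)\|_{Z^m_T}\le C\|u_0\|_{M^m_{p,q}}+\frac12\|u\|_{Z^m_T}$ on it. Thus for $u_0\in M^m_{p,q}$ the Picard iterates are bounded in $Z^m_T$, and so is their limit by Fatou's lemma.

(i) If $s>s_c\vee s_*$, Proposition \ref{multi}(i) gives a contraction, and uniqueness, for a time depending only on the norms.

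Otherwise $q<\infty$, by our hypotheses. The operators $\Pi_R=\sum_{|n|\le R}\Box_n$ are uniformly bounded on $Z^s_T$, and $e_R(u):=\|u-\Pi_Ru\|_{Z^s_T}\to0$ as $R\to\infty$. Let $u,v$ have norms at most $M$. Write $F(u)-F(v)$ as a sum of products, each containing one factor formed from $u-v$, and split all the other factors by $\Pi_R$. Then \eqref{tame} and Proposition \ref{multi}(ii) give
\begin{align}\label{lip}
\|\Du(F(u)-F(v))\|_{Z^s_T}\le C_M\big(e_R(u)+e_R(v)+C_RT^{1-\kappa/\sigma}\big)\|u-v\|_{Z^s_T}.
\end{align}

Let $u^0=U(t)u_0$ and $T\le1$. On the ball of radius $r\le1$ about $u^0$ we have $e_R(u)\le e_R(u^0)+Cr$. Choose first $r$ small, then $R$ large, and then $T$ small. By \eqref{lip}, $\Phi$ has Lipschitz constant at most $1/2$ on this ball. By \eqref{lip} with $v=0$, we can also arrange that $\|\Du F(u^0)\|_{Z^s_T}\le r/4$. Thus $\Phi$ is a contraction of the ball, also for all data near $u_0$.

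Applied to any two solutions in $Z^s_T$ with the same datum, \eqref{lip} shows that they agree for a short time. Since $\rho_n$ is decreasing, $u(t_0+\cdot)\in Z^s_{T-t_0}$ whenever $u\in Z^s_T$. So the argument can be restarted at any time. Together with weak continuity, this gives uniqueness on $[0,T]$. \eop

\section{Ill-Posedness}

Fix $\psi\in C_c^\infty(\{|\xi|<2\})$ with $0\le\psi\le1$ and $\psi=1$ on $\{|\xi|\le1\}$. Our counterexamples are wave packets concentrated at $x=0$. On such packets $A$ acts almost as a Fourier multiplier.

\begin{lem}\label{freeze}
Fix $\zeta\in\R^d\setminus\{0\}$, $r\in\R$ and $1\le q\le\infty$. Let $N$ be large, $1\le L\le|\zeta|N/4$, $\Omega=\{|\xi-N\zeta|\le2L\}$ and $\eta=L^{-1}+N^{-\delta\sigma}$.
\begin{itemize}
\item[\rm(i)] If $P$ lies in a bounded subset of $S(\jp x^{N_0})$ and vanishes for $\xi\notin\Omega$, then
$$
\Big\|\int e^{\ii x\xi}P(x,\xi)d\xi\Big\|_{M^r_{1,q}}\lesssim N^rL^{d/q}.
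$$
\item[\rm(ii)] If $\widehat\phi$ is supported in $\Omega$, $|\widehat\phi|\lesssim1$, and $|\partial^\beta\widehat\phi|\le C_\beta\eta$ for all $\beta\ne0$, then
$$
\|(A-A_0(0,D))\phi\|_{M^r_{1,q}}+\|(A^*-\overline{A_0}(0,D))\phi\|_{M^r_{1,q}}\lesssim\eta N^{r+\sigma}L^{d/q}.
$$
\end{itemize}
\end{lem}
{\bf Proof.} (i) The function equals $(2\pi)^dP(x,D)f$, where $\widehat f$ is the sum of those $\varphi_l$ whose supports meet $\Omega$. We have $|\Box_lf|\lesssim\jp x^{-J}$ for every $J$. Only $O(L^d)$ of the $\Box_lf$ are non-zero, and for these $\jp l\sim N$. Now apply Lemma \ref{calculus}(ii).

(ii) For large $N$ we have $B\phi=B^*\phi=0$. Write $A_0(x,\xi)-A_0(0,\xi)=\sum_kx_kP_k(x,\xi)$, where $P_k=\int_0^1(\partial_{x_k}A_0)(\vartheta x,\xi)d\vartheta$. By (D1), $w\lesssim\jp x^{N_0}\jp\xi^\sigma$. Hence $P_k\in S(\jp x^{N_0}\jp\xi^\sigma)$ and $\nabla_\xi P_k\in S(\jp x^{N_0}\jp\xi^{\sigma-\delta\sigma})$. Integration by parts gives
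$$
(A-A_0(0,D))\phi=\frac{\ii}{(2\pi)^d}\int e^{\ii x\xi}\sum_k\partial_{\xi_k}(P_k\widehat\phi)\,d\xi .
$$
The amplitude divided by $\eta N^\sigma$ satisfies the hypothesis of (i). The same argument applies to $\overline{A_0}$. Finally, the symbol of $A_0(x,D)^*$ differs from $\overline{A_0}$ by an element of $S(w^{1-\delta})$, which is handled directly by (i). \eop

\subsection{The case $\kappa<\sigma$}

Let $Y_T$ be the space of weakly continuous functions on $[0,T]$ which are bounded in $M^\kappa_{\infty,1}$. Since $M^0_{\infty,1}$ is an algebra, $F$ is a continuous polynomial from $M^\kappa_{\infty,1}$ to $M^0_{\infty,1}$. By \eqref{smoothing}, $U(t)$ maps $M^0_{\infty,1}$ back to $M^\kappa_{\infty,1}$ with the integrable bound $Ct^{-\kappa/\sigma}$. The contraction principle and Gronwall's lemma therefore give the unique maximal regular solution, together with the usual blow-up alternative.

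The derivative of $u\mapsto u-\Du F(u)$ at any point of $Y_T$ is the identity plus a weakly singular Volterra operator, so it is invertible. By the implicit function theorem and uniqueness, the data whose regular solution exists on $[0,T]$ form an open set. On this set the solution map into $Y_T$ is real analytic, and it is holomorphic if $F$ is. Its Taylor coefficients at zero are obtained by iterating $u=U(t)u_0+\Du F(u)$.

For $0\le j\le K$, substitute
$$
f=\sum_{i\le j}z_if_i+\sum_{i>j}z_i\overline{f_i},\qquad z_i\in\mathbb C,
$$
into $F(f)$ and into $u^{(K)}[f]$. Denote the coefficients of $z_1\cdots z_j\bar z_{j+1}\cdots\bar z_K$ by $\mathcal M(f_1,\dots,f_K)$ and $W(f_1,\dots,f_K)$, respectively. Both are real multi-linear. The operator $\mathcal M$ is a $K$-linear differential operator of order at most $\kappa$ in each argument. Let $\mathfrak m(\xi_1,\dots,\xi_K)$ be the part of its symbol of degree $K\kappa$, which is the part coming from $F_K$.

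If $\mathfrak m$ vanished on $\{\xi_1+\dots+\xi_K=0\}$ for every $j$, then $\int F_K(\phi)dx$ would vanish for all $\phi$. By non-degeneracy and continuity, we can fix $j$ and non-zero vectors $\zeta_i$ with
$$
\zeta_1+\dots+\zeta_K=0,\qquad\mathfrak m_0:=\mathfrak m(\zeta_1,\dots,\zeta_K)\ne0.
$$
For $1\le L\ll N$, define $f_i$ by the first formula below. The second follows from Lemma \ref{freeze}(i):
\begin{align}\label{packets}
\widehat{f_i}(\xi)=N^{-\kappa}\psi\Big(\frac{\xi-N\zeta_i}L\Big),\qquad\|f_i\|_{M^s_{p,q}}\lesssim N^{s-\kappa}L^{d/q}.
\end{align}

\begin{lem}\label{lower}
There are $c_0,C_0>0$ such that, if
$$
C_0\le L\le c_0N,\qquad|n|\le L/4,\qquad C_0N^{-\sigma}\le t\le c_0\jp n^{-\sigma},
$$
then
$$
\re\big(\mathfrak m_0^{-1}\,\Box_nW(f_1,\dots,f_K)(t,0)\big)\gtrsim\mathcal B:=N^{-\sigma}L^{d(K-1)}.
$$
\end{lem}
{\bf Proof.} For $i\le j$ put $v_i=U(\tau)f_i$ and $a_i(\xi)=A_0(0,\xi)$. For $i>j$ put $v_i=\overline{U(\tau)\overline{f_i}}$ and $a_i(\xi)=\overline{A_0(0,-\xi)}$. Let $v_i^\flat=e^{-\tau a_i(D)}f_i$. On the support of $\widehat{f_i}$ we have $\re a_i\sim|a_i|\sim N^\sigma$. We work with the norms
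$$
\|\cdot\|_{\rm I}=\|\cdot\|_{L^\infty(0,t;M^0_{\infty,1})},\qquad\|\cdot\|_{\rm II}=\|\cdot\|_{L^1(0,t;M^0_{\infty,\infty})}.
$$
They satisfy $\|fg\|_{\rm I}\lesssim\|f\|_{\rm I}\|g\|_{\rm I}$ and $\|fg\|_{\rm II}\lesssim\|f\|_{\rm I}\|g\|_{\rm II}$. By \eqref{smoothing}, $\partial^\alpha\Du$ has operator norm $O(t^{1-\kappa/\sigma})$ for both of them when $|\alpha|\le\kappa$.

{\it Step 1: the linear waves.} Let $i\le j$. By (D2), for a small $c>0$ the functions $N^\kappa e^{c\tau N^\sigma}v_i^\flat(\tau)$ satisfy the hypotheses of Lemma \ref{freeze}(ii), uniformly in $\tau$. We have $v_i^\flat-v_i=\Du g_i$ with $g_i=(A-A_0(0,D))v_i^\flat$. Using \eqref{smoothing} with $a=0$ and $a=2\sigma$, we obtain for $q_1\in\{1,\infty\}$
$$
\|U(\tau-\tau_1)g_i(\tau_1)\|_{M^\kappa_{\infty,q_1}}\lesssim\big(1+(\tau-\tau_1)N^\sigma\big)^{-2}e^{-c\tau_1N^\sigma}\eta N^\sigma L^{d/q_1}.
$$
The case $i>j$ is the same after conjugation. Hence, for all $i$ and $|\alpha|\le\kappa$,
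\begin{align}\label{leaves}
\begin{aligned}
\|\partial^\alpha v_i^\flat\|_{\rm I}&\lesssim L^d,&\qquad\|\partial^\alpha(v_i-v_i^\flat)\|_{\rm I}&\lesssim\eta L^d,\\
\|\partial^\alpha v_i^\flat\|_{\rm II}&\lesssim N^{-\sigma},&\|\partial^\alpha(v_i-v_i^\flat)\|_{\rm II}&\lesssim\eta N^{-\sigma}.
\end{aligned}
\end{align}

{\it Step 2: the error terms.} Iteration of the integral equation gives $W=\Du(G_1+G_2)$, where $G_1=\mathcal M(v_1,\dots,v_K)$. The term $G_2$ comes from the monomials of $F$ of degree less than $K$, and is a finite sum of expressions of the following kind. Each is built from $K$ factors $\partial^{\alpha_i}v_i$, one for each $i$, by products, conjugations, and at least one application of an operator $\partial^\alpha\Du$. All the derivatives have order at most $\kappa$.

We measure one factor in $\|\cdot\|_{\rm II}$ and the others in $\|\cdot\|_{\rm I}$. With $G^\flat=\mathcal M(v_1^\flat,\dots,v_K^\flat)$, \eqref{leaves} gives
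$$
\|G^\flat\|_{\rm II}\lesssim\mathcal B,\qquad\|G_1-G^\flat\|_{\rm II}\lesssim\eta\mathcal B,\qquad\|G_2\|_{\rm II}\lesssim t^{1-\kappa/\sigma}\mathcal B.
$$
From $U(\tau)g-g=-\int_0^\tau AU(\tau_1)g\,d\tau_1$, Lemma \ref{calculus}(ii) and (D1), we get
$$
|\Box_n(U(\tau)g-g)(0)|\lesssim\tau\jp n^\sigma\|g\|_{M^0_{\infty,\infty}}.
$$
Therefore
\begin{align}\label{reduction}
\Box_nW(t,0)=\int_0^t\Box_nG^\flat(\tau,0)d\tau+O\big((\eta+t^{1-\kappa/\sigma}+t\jp n^\sigma)\mathcal B\big).
\end{align}

{\it Step 3: the main term.} Put $\Lambda=\sum_ia_i(\xi_i)$. The integral in \eqref{reduction} equals
$$
(2\pi)^{-dK}\int\varphi_n\Big(\sum_i\xi_i\Big)\big(\mathfrak m_0+O(L/N)\big)\frac{1-e^{-t\Lambda}}\Lambda\prod_i\psi\Big(\frac{\xi_i-N\zeta_i}L\Big)d\xi_1\cdots d\xi_K.
$$
Since $\re\Lambda\sim|\Lambda|\sim N^\sigma$ and $tN^\sigma\ge C_0$, both the real part and the modulus of $(1-e^{-t\Lambda})/\Lambda$ are comparable to $N^{-\sigma}$ when $C_0$ is large.

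The integral of the non-negative function $\varphi_n\prod_i\psi$ is comparable to $L^{d(K-1)}$. The upper bound is clear. For the lower bound, suppose that $|\xi_i-N\zeta_i|\le L/(2K)$ for $i<K$ and that $\sum_i\xi_i\in{\rm supp}\,\varphi_n\subset\{|\xi|\le L/2\}$. Then $|\xi_K-N\zeta_K|\le L$, so every factor $\psi$ equals $1$.

Altogether,
$$
\re\big(\mathfrak m_0^{-1}\Box_nW(t,0)\big)\ge\big(c-C(\eta+L/N+t^{1-\kappa/\sigma}+t\jp n^\sigma)\big)\mathcal B,
$$
where $c,C$ do not depend on the small constant $c_0$ or the large constant $C_0$. The lemma follows. \eop

{\bf Proof of (i) of Theorem \ref{thmB}.} Suppose that \eqref{iterate} holds. Averaging over $|z_i|=1$ and using multi-linearity, we get for all Schwartz functions $f_i$
\begin{align}\label{Wbound}
\sup_{t\le T}\big\|\jp n^s\,\Box_nW(f_1,\dots,f_K)(t,0)\big\|_{\ell^q_n}\lesssim\prod_i\|f_i\|_{M^s_{p,q}}.
\end{align}
Put $\tilde s=\kappa+d/q'-(d+\sigma)/K$. Then
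\begin{align}\label{tildes}
s_*=(\kappa-\sigma/K)\vee\tilde s,\qquad K(\tilde s-s)+s+d/q=(K-1)(s_c-s).
\end{align}
We test \eqref{Wbound} with the functions \eqref{packets}, using Lemma \ref{lower} and letting $N\to\infty$.

First take $L=C_0$, $n=0$ and $t=T\wedge c_0$. This gives $N^{-\sigma}\lesssim N^{K(s-\kappa)}$, so $s\ge\kappa-\sigma/K$.

Next take $L=c_0N$ and $t=C_0N^{-\sigma}$. Lemma \ref{lower} applies to all $|n|\le c_1N$, for some $c_1>0$. Hence
\begin{align}\label{test}
N^{K(\tilde s-s)}\,\|\jp n^s\|_{\ell^q(|n|\le c_1N)}\lesssim1.
\end{align}
The norm here is $\gtrsim1+N^{s+d/q}$. By \eqref{tildes}, $s\ge\tilde s$ and $s\ge s_c$. We have shown that $s\ge s_c\vee s_*$. As $s$ is not admissible, we must have $s=s_*$ and $q\ge K'$, so that $s=\tilde s$.

We now superpose $I$ scales $N_\nu=4^\nu N$, $1\le\nu\le I$, with $N$ large. Let $f_i^\nu$ be the function \eqref{packets} with parameters $N_\nu$ and $L=c_0N_\nu$, multiplied by $N_\nu^{\kappa-s-d/q}$. Then $\|f_i^\nu\|_{M^s_{p,q}}\lesssim1$. Since $s=\tilde s$, at the common time $t=T\wedge c_0$ we have
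$$
\re\big(\mathfrak m_0^{-1}\Box_0W(f_1^\nu,\dots,f_K^\nu)(t,0)\big)\gtrsim1.
$$
Let $\epsilon_i^\nu$, $i<K$, be independent random signs. Put $\epsilon_K^\nu=\prod_{i<K}\epsilon_i^\nu$ and $g_i=\sum_\nu\epsilon_i^\nu f_i^\nu$. The summands of $g_i$ have separated spectra, so $\|g_i\|_{M^s_{p,q}}\lesssim I^{1/q}$. On the other hand,
$$
\mathbb E\,W(g_1,\dots,g_K)=\sum_\nu W(f_1^\nu,\dots,f_K^\nu).
$$
Thus \eqref{Wbound} gives $I\lesssim I^{K/q}$, that is, $q\le K$.

The only non-admissible possibility left is $s=\tilde s=s_c$ with $q\le K$. Then $s=-d/q$ by \eqref{tildes}, and the left side of \eqref{test} is comparable to $(\log N)^{1/q}$. This is a contradiction. \eop

{\bf Proof of (ii) of Theorem \ref{thmB}.} Suppose that the assertion fails for some $\varepsilon$. Let $f\in\Sc$ with $\|f\|_{M^s_{p,q}}=\varepsilon/2$. For $|z|<2$, the regular solution $u_z$ with datum $zf$ exists on $[0,\varepsilon]$ and satisfies $\|u_z(t)\|_{M^s_{p,q}}\le1/\varepsilon$. As observed above, $z\mapsto u_z\in Y_\varepsilon$ is holomorphic. By Cauchy's formula,
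$$
u^{(K)}[f]=\frac1{2\pi\ii}\oint_{|z|=1}z^{-K-1}u_z\,dz.
$$
Minkowski's inequality gives $\|u^{(K)}[f](t)\|_{M^s_{p,q}}\le1/\varepsilon$ for $t\le\varepsilon$. By homogeneity \eqref{iterate} holds, contrary to (i). \eop

\subsection{The case $\kappa=\sigma$}

Here we choose small data for which the linearized equation is backward parabolic at one point of phase space. The mechanism is that of Mizohata \cite{Mi}; see Lerner, Morimoto and Xu \cite{LMX} for nonlinear first order systems.\medskip

{\bf Proof of (iii) of Theorem \ref{thmB}.} {\it Step 1: the datum.} Regard $F$ as a polynomial in $z=(z_\alpha)_{|\alpha|\le\kappa}$, and write $\mathcal Jf=(\partial^\alpha f)_{|\alpha|\le\kappa}$. Since $F_K\ne0$, there is a unit vector $\zeta$ such that
$$
\ell(z)=\sum_{|\alpha|=\kappa}\partial_{z_\alpha}F(z)(\ii\zeta)^\alpha
$$
is a non-constant polynomial on the subspace $\{z_\alpha=0\text{ for }|\alpha|<\kappa\}$. Let $C_A=\sup_{N\ge1}N^{-\sigma}|A_0(0,N\zeta)|$. Choose $z^0$ in this subspace with $\ell(z^0)=C_A+3$, and put $P(x)=\sum_\alpha z^0_\alpha x^\alpha/\alpha!$.

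Take $\chi\in\Sc$ with $\chi(0)=1$ and with $\widehat\chi$ supported in $1\le|\xi|\le2$. The function $P(x)\chi(Nx)=N^{-\kappa}(P\chi)(Nx)$ has the jet $z^0$ at the origin, and its $M^s_{p,q}$ norm is $O(N^{s-s_c})$. If $s<s_c$, we take $N$ large. If $s=s_c$, then $q>1$, and the average over $I$ lacunary values of $N$ has norm $O(I^{1/q-1})$. In both cases we obtain $\phi_0\in\Sc$, with compact spectrum, such that
$$
\|\phi_0\|_{M^s_{p,q}}<\varepsilon/2,\qquad\mathcal J\phi_0(0)=z^0.
$$

From now on $N=4^\nu$, $L=N^{(1\wedge\delta\sigma)/2}$ and $\widehat{\psi_N}=\psi((\xi-N\zeta)/L)$. Thus $L/N$ and $LN^{-\delta\sigma}$ are at most $1/L$. Put
$$
u_0=\phi_0+\sum_{\nu\ge\nu_0}\nu^{-2}N^{-m}L^{-d/q}\psi_N .
$$
By Lemma \ref{freeze}(i), the sum is $O(1/\nu_0)$ in $M^m_{1,q}$. For large $\nu_0$ we therefore have $\|u_0\|_{M^s_{p,q}}<\varepsilon$ and $\re\ell(\mathcal Ju_0(0))>C_A+2$.

{\it Step 2: an ordinary differential equation.} Suppose that $u$ is a solution on $[0,T]$ which is bounded in $M^m_{p,q}\subset C_b^{\kappa+d+2}$. Then $\mathcal Ju(t,0)$ is continuous in $t$. After decreasing $T$, we have $\re\ell(\mathcal Ju(t,0))\ge C_A+2$ on $[0,T]$. Let
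$$
y(t)=(u(t),\psi_N),\qquad\mathcal D=N^{-m}L^{d/q'}.
$$
For large $\nu$,
\begin{align}\label{size}
|y(t)|\lesssim\mathcal D,\qquad y(0)\sim\nu^{-2}\mathcal D .
\end{align}
On the support of $\widehat{\psi_N}$, the function $A_0(0,\xi)-A_0(0,N\zeta)$ and its derivatives are $O(LN^{\sigma-\delta\sigma})$. Hence Lemma \ref{freeze} and duality give
\begin{align*}
(Au,\psi_N)&=A_0(0,N\zeta)\,y+O(N^\sigma\mathcal D/L),\\
(\partial^\alpha u,\psi_N)&=(\ii N\zeta)^\alpha y+O(N^{|\alpha|}\mathcal D/L).
\end{align*}

For the nonlinear term, put $u^-=\Pi_{N/(4K)}u$ and $u^+=u-u^-$. Both $u^-$ and $F(u^-)$ have spectrum disjoint from that of $\psi_N$. Moreover,
$$
F(u)-F(u^-)=\sum_{|\alpha|\le\kappa}c_\alpha\,\partial^\alpha u^+,\qquad c_\alpha=\int_0^1\partial_{z_\alpha}F\big(\mathcal J(u^-+\vartheta u^+)\big)d\vartheta .
$$
The $c_\alpha$ are bounded in $C_b^{d+2}$, uniformly in $N$ and $t$. So $c_\alpha(t,x)-c_\alpha(t,0)=\sum_kx_kc_{\alpha,k}(t,x)$, with $c_{\alpha,k}$ bounded in $C_b^{d+1}\subset M^0_{\infty,1}$. We also have
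$$
\|x_k\psi_N\|_{M^0_{1,q'}}\lesssim L^{d/q'-1},\qquad\|\partial^\alpha u^+\|_{M^0_{\infty,q}}\lesssim N^{\kappa-m}.
$$
It follows that
$$
(F(u),\psi_N)=\sum_{|\alpha|\le\kappa}c_\alpha(t,0)(\partial^\alpha u,\psi_N)+O(N^\kappa\mathcal D/L).
$$
Since $\kappa=\sigma$, we conclude that
$$
y'=N^\sigma\omega_N(t)\,y+O(N^\sigma\mathcal D/L),\qquad\omega_N(t)=\sum_{|\alpha|=\kappa}c_\alpha(t,0)(\ii\zeta)^\alpha-N^{-\sigma}A_0(0,N\zeta).
$$

{\it Step 3: the contradiction.} As $N\to\infty$, the last sum tends to $\ell(\mathcal Ju(t,0))$ uniformly in $t$. Thus $\re\omega_N\ge1$ on $[0,T]$ for large $N$. Solving the equation backwards from time $T$, we get
$$
|y(0)|\lesssim\big(e^{-TN^\sigma}+L^{-1}\big)\mathcal D .
$$
This contradicts \eqref{size}, because $L$ grows exponentially in $\nu$. \eop

\section{Global Well-Posedness}

We first check \eqref{coercive} in case (a), where
$$
\re(A\phi,\phi)\gtrsim\||x|^{\sigma_1/2}\phi\|_2^2+\||\xi|^{\sigma/2}\widehat\phi\|_2^2.
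$$
Let $\chi$ be the indicator of a small ball about the origin, so that $\chi(x)\chi(D)$ has Hilbert--Schmidt norm at most $1/2$. Then
$$
\tfrac12\|\phi\|_2\le\|(1-\chi(x))\phi\|_2+\|(1-\chi(D))\phi\|_2\lesssim\big(\re(A\phi,\phi)\big)^{1/2}.
$$

\begin{lem}\label{decay}
Assume \eqref{coercive}. For all $s,p,q$, as $j\to\infty$,
$$
\|U(2^j+2)\|_{M^s_{p,q}\to M^s_{p,q}}\le e^{-(\lambda-o(1))2^j}.
$$
\end{lem}
{\bf Proof.} {\it Step 1: decay in $L^2$.} We claim that \eqref{coercive} extends to all $v\in L^2$ with $Av\in L^2$. Let $A_1=A_0+C$, where $C$ is so large that $\re A_1\gtrsim w$. Then $1/A_1\in S(w^{-1})$ and $\nabla_\xi(1/A_1)\in S(w^{-1-\delta})$. By Lemma \ref{calculus}(i), $(1/A_1)(x,D)A_1(x,D)$ differs from the identity by an operator with symbol in $S(w^{-\delta})$. A finite Neumann series therefore gives
$$
v=Q_1A_1(x,D)v+Q_2v,
$$
where $Q_1$ and $Q_2$ have symbols in $S(w^{-1})$. By Lemma \ref{calculus}, $Q_i$ and $AQ_i$ are bounded on $L^2=M^0_{2,2}$. On the right side, approximate $A_1(x,D)v$ and $v$ in $L^2$ by Schwartz functions. This produces $v_k\in\Sc$ with $v_k\to v$ and $Av_k\to Av$ in $L^2$, and the claim follows.

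For $f\in\Sc$, Proposition \ref{linear} applied to the constant function $f$ gives $U(t)f=f-\int_0^tU(\tau)Af\,d\tau$. So $U(t)f$ is $C^1$ with values in $L^2$, and $AU(t)f\in L^2$. By the claim, $\frac d{dt}\|U(t)f\|_2^2\le-2\lambda\|U(t)f\|_2^2$. Hence $\|U(t)\|_{L^2\to L^2}\le e^{-\lambda t}$.

{\it Step 2: transfer to $L^p$.} We use a squaring argument from the theory of spectral invariance, cf.\ Brandenburg \cite{Br} and Jaffard \cite{Ja}. Summing \eqref{kernel} over $n$, with $\sigma\theta>d$, we get $|U(1)f|\lesssim h*|f|$. Thus $U(1)$ has a kernel which is $O(h(x-y))$. In particular it maps $L^1$ to $L^2$ and $L^2$ to $L^\infty$. By Step 1, the kernels $k_j$ of $e^{\lambda2^j}U(2^j)$, $j\ge1$, are uniformly bounded.

For a kernel $k$, let $\|k\|_{\rm S}$ be the larger of $\sup_x\int|k|dy$ and $\sup_y\int|k|dx$. Put
$$
\epsilon=\delta/2,\qquad\beta_j=1+\big\||x-y|^\epsilon k_j\big\|_{\rm S}<\infty.
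$$
For every $R>0$ we have $\|k_j\|_{\rm S}\le CR^d+R^{-\epsilon}\beta_j$. Hence $\|k_j\|_{\rm S}\lesssim\beta_j^{d/(d+\epsilon)}$. Since $k_{j+1}$ is the composition of $k_j$ with itself and $|x-y|^\epsilon\le|x-z|^\epsilon+|z-y|^\epsilon$,
$$
\beta_{j+1}\le1+2\beta_j\|k_j\|_{\rm S}\lesssim\beta_j^{\,2-\epsilon/(d+\epsilon)}.
$$
Therefore $\log\beta_j=o(2^j)$. Schur's test gives $\|U(2^j)\|_{L^p\to L^p}\le e^{-(\lambda-o(1))2^j}$. Finally, by \eqref{smoothing}, $U(1)$ maps $M^s_{p,q}$ to $L^p$ and $L^p$ to $M^s_{p,q}$. \eop

{\bf Proof of (iii) of Theorem \ref{thmA}.} By Lemma \ref{decay}, we can fix $T$ such that $U(T)$ has norm at most $\frac12e^{-\lambda'T}$ on $M^s_{p,q}$. For small $u_0$, part (ii) of the theorem gives a solution on $[0,T]$. By \eqref{tame},
$$
\|u(T)\|_{M^s_{p,q}}\le\tfrac12e^{-\lambda'T}\|u_0\|_{M^s_{p,q}}+C\|u_0\|^2_{M^s_{p,q}}\le e^{-\lambda'T}\|u_0\|_{M^s_{p,q}},
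$$
provided that $u_0$ is small enough. We can therefore repeat the argument on each interval $[kT,(k+1)T]$. On this interval $\|u(t)\|_{M^s_{p,q}}\lesssim e^{-\lambda'kT}\|u_0\|_{M^s_{p,q}}$, which completes the proof. \eop

\end{document}
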